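\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Sys}{\mathrm{Sys}_2}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\SR}{\mathcal{S}}
\newcommand{\db}{\bar\partial}

\title{The Regularity Threshold for the Isosystolic Inequality in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Gromov, the Fubini--Study metric is a local maximum of the volume-normalized $2$-systole of $\CP^2$ in the $C^\infty$-topology. We determine how many derivatives this requires. For every $\alpha\in(0,1)$, the inequality holds on a $C^{2,\alpha}$-neighborhood and fails on every $C^{1,\alpha}$-neighborhood. We also prove the inequality on the whole conformal class of any K\"ahler metric with non-negative bisectional curvature, and show that this curvature bound is sharp.
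\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem in systolic geometry is to decide among which metrics a symmetric space is optimal. Given a Riemannian metric $g$ on $\CP^n$, let $\Sys(g)$ be the infimum of the areas of homologically non-trivial integral $2$-cycles. We consider the \emph{normalized $2$-systole}
\[
\SR(g)\doteq\frac{\Sys(g)}{(n!\,\Vol(g))^{1/n}},
\]
which equals $1$ at the Fubini--Study metric $g_{FS}$. On $\CP^2$, the inequality $\SR(g)\le1$ reads $\Sys(g)^2\le 2\Vol(g)$.

Adapting the averaging argument of P.~M.~Pu \cite{Pu}, M.~Berger \cite{Berger} proved that $\SR\le 1$ on the conformal class of $g_{FS}$. No bound holds for all metrics, as M.~Katz and A.~Suciu \cite{KS} showed that $\SR$ is unbounded on $\CP^2$. Between these results lies one of the first applications of pseudo-holomorphic curves: M.~Gromov \cite[\S0.2.B]{Gromov85}, \cite[\S4.A.2]{Gromov96} proved that $\SR\le1$ on a $C^\infty$-neighborhood of $g_{FS}$ in the space of all metrics on $\CP^2$. Equality holds there exactly for the almost K\"ahler metrics (see the formulation in \cite[Theorem A]{Junior23}).

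Since $\SR$ is continuous in the $C^0$-topology and involves no derivatives of the metric, one would like to know in which topologies Gromov's theorem is true. The corresponding question for Reeb flows has received much attention. There the local inequality fails in $C^0$ \cite{ABHS}, while its validity, first obtained in $C^3$ on the three-sphere \cite{ABHS}, is now known in $C^2$ \cite{AB}. For the $2$-systole of $\CP^2$ we know of no earlier lower bound, and no explicit upper bound, for the number of derivatives needed. Our first two results show that the threshold is at two derivatives.

\begin{mainthm}\label{thmA}
For every $\alpha\in(0,1)$ there exists $\delta>0$ such that each smooth Riemannian metric $g$ on $\CP^2$ with $\|g-g_{FS}\|_{C^{2,\alpha}}<\delta$ satisfies $\SR(g)\le1$. Equality holds if and only if $g$ is almost K\"ahler.
\end{mainthm}

Below, \emph{K\"ahler} always refers to the canonical complex structure.

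\begin{mainthm}\label{thmB}
Fix $n\ge2$. There is a sequence of smooth $U(n)$-invariant metrics $g_j$ on $\CP^n$, each conformal to a K\"ahler metric $\hat g_j$, such that
\[
\SR(g_j)>1\quad\text{for every } j,
\]
and both $g_j$ and $\hat g_j$ converge to $g_{FS}$ in $C^{1,\alpha}$ for every $\alpha\in(0,1)$. If $n=2$ and $\varepsilon>0$ is given, the metrics $\hat g_j$ can be chosen with bisectional curvature at least $-\varepsilon$.
\end{mainthm}

In particular, $g_{FS}$ is not a local maximum of $\SR$ in the $C^0$- or $C^1$-topology in any dimension $n\geq 2$, even among Hermitian metrics.

Both theorems concern the sign of a single function. Gromov associates to $g$ its harmonic $2$-form $\omega$ and an almost complex structure $J$, and he writes $\omega$ as an average of $J$-holomorphic lines. The inequality follows when the density of this average is positive. The density is found by inverting a Radon transform, and a perturbative inversion requires control of the space of lines in a strong topology. We follow Gromov's scheme, but obtain positivity from a \emph{maximum principle}: if $J$ and $\omega$ are $C^{2,\alpha}$-close to the standard ones, then a non-negative density has no zero (Theorem~\ref{maxprinciple}). Its proof differentiates the lines only in their tangent directions, where elliptic regularity gains a derivative.

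For K\"ahler metrics the density can be computed exactly, and it turns out to be governed by curvature. This gives an extension of Berger's theorem which needs no closeness to $g_{FS}$.

\begin{mainthm}\label{thmC}
Let $\hat g$ be a K\"ahler metric on $\CP^2$ with non-negative holomorphic bisectional curvature. Then every metric $g$ conformal to $\hat g$ satisfies $\SR(g)\le1$, with equality if and only if $g$ is a constant multiple of $\hat g$.
\end{mainthm}

By Theorem~\ref{thmB}, the lower bound $0$ cannot be replaced by any negative number. Theorem~\ref{thmC} also settles the borderline regularity in the class that contains our counterexamples.

\begin{maincor}\label{corD}
The inequality $\SR\le1$ holds for all conformally K\"ahler metrics in a $C^2$-neighborhood of $g_{FS}$ on $\CP^2$.
\end{maincor}

We do not know whether Theorem~\ref{thmA} holds with $C^2$ in place of $C^{2,\alpha}$ for arbitrary Riemannian metrics. Our maximum principle uses the H\"older exponent in an essential way, so this endpoint appears to need a different argument.

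\subsection*{Organization of the paper}
Section~\ref{sec:crofton} collects the facts we need on pseudo-holomorphic lines and their Radon transform. Section~\ref{sec:max} proves the maximum principle, and Section~\ref{sec:iso} combines it with a continuity argument to prove Theorem~\ref{thmA}. In Section~\ref{sec:kahler} we turn to K\"ahler conformal classes and prove Theorem~\ref{thmC}, Corollary~\ref{corD} and Theorem~\ref{thmB}.

\section{Crofton Densities}\label{sec:crofton}

This section reduces the isosystolic inequality to a positivity statement. The reduction is Gromov's, and we record it in the form needed later.

\subsection*{Preliminaries}
Write $dd^c=\frac{i}{2\pi}\partial\db$, let $J_0$ be the canonical complex structure, and normalize $g_{FS}$ so that its K\"ahler form is $\omega_0=dd^c\log|Z|^2$. Lines then have area $1$. All metrics, forms and almost complex structures are smooth, and finite regularity enters only through estimates. H\"older norms are defined using $g_{FS}$, so they are invariant under the unitary group. We fix $\alpha\in(0,1)$.

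Let $J$ be an almost complex structure on $\CP^2$ tamed by $\omega_0$. A \emph{$J$-line} is the image of a $J$-holomorphic sphere homologous to a line. We denote the set of $J$-lines by $\LL_J$, and we call the $J_0$-lines \emph{linear}.

\begin{prop}[{\cite[\S2.4.A]{Gromov85}; see \cite[\S\S2.E, 2.F, 3.A]{Sikorav} and \cite{MS}}]\label{lines}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item Every $J$-line is embedded, and two distinct $J$-lines meet transversally at exactly one point.
\item Two distinct points lie on a unique $J$-line, and each $J$-complex tangent line is tangent to a unique $J$-line.
\item $\LL_J$ is a closed $4$-manifold. Its tangent space at $L$ is the kernel of a surjective real Cauchy--Riemann operator on the normal bundle of $L$. A non-zero element of this kernel has exactly one zero, which is non-degenerate.
\item For a smooth path $J_t$, the manifolds $\LL_{J_t}$ form a smooth fiber bundle over the parameter interval.
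\end{enumerate}
\end{prop}

\begin{lema}\label{close}
For every $\eta>0$ there is $\delta>0$ with the following property. If $\|J-J_0\|_{C^{2,\alpha}}<\delta$, then each $J$-line is the image of a map which is $\eta$-close in $C^{3,\alpha}$ to an isometric linear embedding of $\CP^1$.
\end{lema}
\begin{proof}
Let $J_i\to J_0$ in $C^{2,\alpha}$ and let $L_i$ be a $J_i$-line. The class of a line has least positive area, so it cannot split. By Gromov compactness and $L^p$ estimates \cite[Chapters 4--5, Appendix B]{MS}, a subsequence of the $L_i$ has holomorphic parametrizations $\phi_i$ bounded in $W^{3,p}$ for every $p<\infty$. These subconverge in $C^{2,\alpha}$ to a linear embedding $\phi$, which we may take isometric. In holomorphic charts $\db\phi_i=q_i(\phi_i)\partial\phi_i$, with real-linear coefficients $q_i\to0$ in $C^{2,\alpha}$. Schauder estimates first bound $\phi_i$ in $C^{3,\alpha}$, and then give $\phi_i\to\phi$ in $C^{3,\alpha}$.
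\end{proof}

\begin{defi}
Fix a smooth positive measure $d\sigma$ on $\LL_J$. A \emph{Crofton density} for a closed $2$-form $\Omega$ is a function $\mu\in C^\infty(\LL_J)$ such that
\begin{equation}\label{crofton}
\int_{\LL_J}\Big(\int_L\beta\Big)\mu(L)\,d\sigma(L)=\int_{\CP^2}\Omega\wedge\beta
\qquad\text{for every $2$-form }\beta.
\end{equation}
\end{defi}

Taking $\beta=\omega_0$ shows that $\int\mu\,d\sigma=\int\Omega\wedge\omega_0$. The next lemma is the argument of Pu and Berger.

\begin{lema}\label{pu}
Let $\omega$ be a symplectic form cohomologous to $\omega_0$ and compatible with $J$. Suppose that $\omega$ has a non-negative Crofton density. If $g=u\,\omega(\cdot,J\cdot)$ for a positive function $u$, then $\SR(g)\le1$, with equality if and only if $u$ is constant.
\end{lema}
\begin{proof}
The measure $\mu\,d\sigma$ has mass one, and the $g$-area of a $J$-line $L$ is $\int_Lu\omega$. Hence
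\[
\Sys(g)\le\int_{\CP^2}u\,\omega^2\le\Big(\int_{\CP^2}u^2\omega^2\Big)^{1/2}=(2\Vol(g))^{1/2}.
\]
Equality forces $u$ to be constant. If $u$ is constant, Wirtinger's inequality gives $\Sys(g)\ge u$, so equality holds.
\end{proof}

We write $P_g^\pm$ for the projections onto self-dual and anti-self-dual forms, using the complex orientation of $\CP^2$.

\begin{lema}\label{hodge}
For every metric $g$ on $\CP^2$, the operator $P_g^+$ maps closed $2$-forms bijectively onto self-dual forms, and $P_g^-$ maps exact $2$-forms bijectively onto anti-self-dual forms. The inverses are uniformly bounded in $C^{2,\alpha}$ for $g$ in a $C^{2,\alpha}$-neighborhood of $g_{FS}$.
\end{lema}
\begin{proof}
Bijectivity follows from Hodge theory, because $b_2^-(\CP^2)=0$. At $g_{FS}$ the bounds are Schauder estimates. They persist nearby, since $P_g^\pm$ is a zeroth-order operator whose coefficients depend smoothly on the value of $g$.
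\end{proof}

\subsection*{The Radon Transform}
Let $(\omega_t,J_t)$, $t\in[0,1]$, be a smooth path of almost K\"ahler structures starting at $(\omega_0,J_0)$, with $[\omega_t]=[\omega_0]$ and $J_t$ tamed by $\omega_0$. By Proposition~\ref{lines} we may identify all the $\LL_{J_t}$ with $\LL\doteq\LL_{J_0}$. We equip $\LL$ with its unitarily invariant probability measure $d\sigma$, and we define
\[
\RR_t:C^\infty(\CP^2)\to C^\infty(\LL),\qquad \RR_tf(L)\doteq\int_Lf\omega_t.
\]
Let $\RR_t^*$ be the adjoint with respect to $\omega_t^2$ and $d\sigma$, and put $\NN_t\doteq\RR_t^*\RR_t$. By Helgason's inversion formula \cite[Chapter 3, Theorem 2.2]{Helgason}, $\RR_0$ is injective. By invariance, $\NN_01=1$.

The use of $\NN_t$ to produce integral geometric formulas comes from \cite[\S4.A.2]{Gromov96}; see \cite[Proposition 5.3]{Junior25} for the case of linear subspaces. It rests on the theory of double fibrations \cite[Chapter VI, \S6]{GS}. We only need it qualitatively.

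\begin{prop}\label{radon}
The operators $\NN_t$ form a smooth family of elliptic pseudodifferential operators of order $-2$. The set of $t$ for which $\RR_t$ is injective is open. For such $t$ and any $F\in C^\infty(\CP^2)$, the function
\[
\mu_{t,F}\doteq\RR_t\NN_t^{-1}F
\]
is a Crofton density for the closed form $\Omega_{t,F}$ with self-dual part $F\omega_t$. Moreover, $\mu_{t,F}$ depends continuously on $t$ in the uniform norm.
\end{prop}
\begin{proof}
Consider the map $(L,x,y)\mapsto(x,y)$ from $\{(L,x,y):x,y\in L\}$ to $\CP^2\times\CP^2$. It lifts to the real blow-ups of the two diagonals. The lift is bijective by Proposition~\ref{lines}b). It is a local diffeomorphism by Proposition~\ref{lines}c), since a non-zero tangent vector to $\LL$ has neither two zeros nor a degenerate zero.

The diagonals have codimensions $2$ and $4$. Thus $\NN_t$ has kernel $\mathrm{dist}(x,y)^{-2}a_t(x,y)$, where $a_t$ is smooth and positive on the blow-up and is smooth in $t$. Expanding $a_t$ in the radial variable shows that $\NN_t$ is a smooth family of classical pseudodifferential operators of order $-2$. The leading part of the kernel at $x$ is a superposition, with smooth positive weight, of the area measures of the $J_t$-complex lines in $T_x\CP^2$. Its Fourier transform is a superposition of the same kind over their annihilators. These annihilators foliate $T^*_x\CP^2\setminus\{0\}$, so the principal symbol is positive.

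The operator $\NN_t$ is self-adjoint and elliptic, and $\ker \NN_t=\ker\RR_t$. Hence it is an isomorphism $H^k\to H^{k+2}$ for all $k$ exactly when $\RR_t$ is injective. Openness and continuity follow.

Finally, the left side of \eqref{crofton} with $\mu=\mu_{t,F}$ defines a closed current. A self-dual form is a sum $f\omega_t+\beta'$, where $\beta'$ is $J_t$-anti-invariant and therefore vanishes on $J_t$-lines. On such a form both sides of \eqref{crofton} equal $\int fF\omega_t^2$. The difference of the two sides is thus a closed anti-self-dual current. It is harmonic, and hence zero.
\end{proof}

\section{A Maximum Principle}\label{sec:max}

We now prove the quantitative statement behind Theorem~\ref{thmA}. No bound on the derivatives of the density is assumed.

\begin{teo}\label{maxprinciple}
There is $\delta_0=\delta_0(\alpha)>0$ with the following property. Let $J$ be an almost complex structure and $\Omega$ a closed $2$-form on $\CP^2$ with
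\[
\|J-J_0\|_{C^{2,\alpha}}+\|\Omega-\omega_0\|_{C^{2,\alpha}}<\delta_0.
\]
Then every non-negative Crofton density for $\Omega$ on $\LL_J$ is strictly positive.
\end{teo}

The proof uses a barrier. We construct a linear functional which is positive on $\Omega$ and almost non-positive on all $J$-lines but one.

\subsection*{Area Profiles}
Write points of $\CP^n$ as $[z_0:Z']$, and set
\[
H\doteq\{z_0=0\},\qquad o\doteq[1:0],\qquad \varrho\doteq|z_0|^2/|Z'|^2.
\]
The projection $\pi:\CP^n\setminus\{o\}\to H$ is the line bundle $\mathcal O(1)$, and $\varrho$ is its squared fiber norm. Let $\omega_H\doteq\omega_0|_H$. The \emph{height} of a curve $L$ is $\lambda(L)\doteq\sup_L\varrho\in[0,\infty]$.

For the rest of this section $n=2$. We use the chart $[z:1:\zeta]$, in which
\[
\varrho=|w|^2,\qquad w\doteq\frac{z}{\sqrt{1+|\zeta|^2}},\qquad \omega_H=\frac{d^2\zeta}{\pi(1+|\zeta|^2)^2}.
\]
For $0<s\le1$, define the \emph{profiles} of a $J$-line $L$ and of a $2$-form $\Omega$ by
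\[
m_L(s)\doteq\int_{L\cap\{\varrho\le s\}}\pi^*\omega_H,\qquad
m_\Omega(s)\doteq\int_{\{\varrho\le s\}}\Omega\wedge\pi^*\omega_H.
\]
If $\mu$ is a Crofton density for $\Omega$, then \eqref{crofton} and dominated convergence give
\begin{equation}\label{superpose}
m_\Omega(s)=\int_{\LL_J}m_L(s)\,\mu(L)\,d\sigma(L).
\end{equation}
Up to $U(1)\times U(2)$, a linear line of height $\lambda>0$ is $\{\zeta=z/\sqrt\lambda\}$. On it $\pi^*\omega_H=d^2w/(\pi\lambda)$, so its profile is
\[
m_\lambda(s)\doteq\min(s/\lambda,1).
\]
Integration over the fibers of $\pi$ gives $m_{\omega_0}(s)=s/(1+s)$.

Fix $\gamma\doteq\alpha/4$. Let $\mathcal X$ be the space of functions $m(s)=as+bs^2+r(s)$ on $(0,1]$ for which
\[
\|m\|\doteq|a|+|b|+\int_0^1|r(s)|\,s^{-3-\gamma}ds<\infty.
\]
The coefficients $a,b$ are determined by $m$. Our barrier is the Hadamard finite part of $\int_0^1m\,s^{-3-\gamma}ds$, namely the bounded functional
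\[
\Lambda(m)\doteq\int_0^1r(s)\,s^{-3-\gamma}ds-\frac{a}{1+\gamma}-\frac b\gamma.
\]
Since $m_{\omega_0}=s-s^2+s^3/(1+s)$, we have
\begin{equation}\label{LambdaFS}
\Lambda(m_{\omega_0})\ge\frac1\gamma-\frac1{1+\gamma}>0.
\end{equation}
On the other hand, direct integration gives
\[
\Lambda(m_\lambda)=
\begin{cases}
-\dfrac{\lambda^{-2-\gamma}}{(1+\gamma)(2+\gamma)}-\dfrac1{2+\gamma},&\lambda\le1,\\[3mm]
-\dfrac{1}{(1+\gamma)\lambda},&\lambda\ge1.
\end{cases}
\]
In particular $\Lambda(m_\lambda)\le0$ for all $\lambda>0$, and
\begin{equation}\label{Lambdaline}
\Lambda(m_\lambda)\le-\tfrac16\lambda^{-2-\gamma},\qquad\|m_\lambda\|\le C\lambda^{-2-\gamma}\qquad\text{for }0<\lambda\le4.
\end{equation}
Here and below, constants in estimates depend only on $\alpha$ unless we say otherwise.

We will repeatedly use a consequence of Taylor's formula and the symmetry of discs. If $G$ is a $C^{2,\alpha}$ function on a fixed disc centered at $0$, then
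\begin{equation}\label{disc}
\int_{|w|^2\le s}G\,d^2w=as+bs^2+O\big(\|G\|_{C^{2,\alpha}}\,s^{2+\alpha/2}\big),\qquad |a|+|b|\le C\|G\|_{C^{2,\alpha}}.
\end{equation}
Because $\gamma<\alpha/2$, the remainder is integrable against $s^{-3-\gamma}ds$.

\subsection*{Profiles of Pseudo-holomorphic Lines}
The delicate lines are those very close to $H$. After rescaling, they solve a linear equation which gives only $C^{2,\alpha}$ bounds, one derivative short of what \eqref{disc} requires. The next lemma, a pointwise Schauder estimate, recovers that derivative at the point where the line crosses $H$.

\begin{lema}\label{pointwise}
Let $\delta$ be small. On the closed unit disc, let $v$ solve $\db v=Av+B\partial v$, with real-linear coefficients $A,B$. Suppose that
\[
v(0)=0,\qquad\|A\|_{C^{1,\alpha}}+\|B\|_{C^{2,\alpha}}+\|v-\zeta\|_{C^{2,\alpha}}\le\delta.
\]
Then there is a map $P$ on $\{|\zeta|\le\frac12\}$ with $\|P-\zeta\|_{C^{3,\alpha}}\le C\delta$ and $|v-P|\le C\delta|\zeta|^{3+\alpha}$.
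\end{lema}
\begin{proof}
For $k=0,1$ define
\[
[f]_k\doteq\sup_{0<r\le1}r^{-k-2-\alpha}\,\|f(r\,\cdot)\|_{C^{k,\alpha}(\{1/2\le|\zeta|\le1\})},
\qquad
\mathcal Tf(\zeta)\doteq\frac{\zeta^4}{\pi}\int_{|\xi|\le1}\frac{f(\xi)\,d^2\xi}{\xi^4(\zeta-\xi)}.
\]
Then $\db\mathcal Tf=f$. Since $|f(\xi)/\xi^4|\le C[f]_0|\xi|^{\alpha-2}$, we have $|\mathcal Tf|\le C[f]_0|\zeta|^{3+\alpha}$. Rescaled interior Schauder estimates now give $[\mathcal Tf]_1\le C[f]_0$; near $|\zeta|=1$ we use that the Cauchy transform of the closed disc maps $C^{0,\alpha}$ to $C^{1,\alpha}$ \cite[Chapter I]{Vekua}. Hence $B\partial\mathcal T$ has norm $O(\delta)$ with respect to $[\cdot]_0$.

Let $A_1$ be the first-order Taylor polynomial of $A$ at $0$, and put $f=(A-A_1)v$. Because $v(0)=0$, we have $[f]_0\le C\delta$. The function $e\doteq\mathcal T(1-B\partial\mathcal T)^{-1}f$ therefore satisfies
\[
\db e-B\partial e=f,\qquad[e]_1\le C\delta.
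\]
In particular $\|e\|_{C^{1,\alpha}}\le C\delta$ and $|e|\le C\delta|\zeta|^{3+\alpha}$. Set $P\doteq v-e$. Then
\[
(\db-B\partial)(P-\zeta)=A_1v+B\cdot1,
\]
and the right side is $O(\delta)$ in $C^{2,\alpha}$. Interior Schauder estimates finish the proof.
\end{proof}

\begin{prop}\label{profiles}
For every $\eta>0$ there is $\delta>0$ with the following property. Suppose that $\|J-J_0\|_{C^{2,\alpha}}<\delta$ and that $H$ is a $J$-line. Let $L\ne H$ be a $J$-line of height $\lambda$.
\begin{enumerate}[label=\alph*)]
\item If $\lambda\ge4$, then $\|m_L-m_{\lambda'}\|\le C\eta$ for some $\lambda'\in[3,\infty]$.
\item If $\lambda\le4$, then $\|m_L-m_\lambda\|\le C\eta\,\lambda^{-2-\gamma}$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $\eta$ is small and $\delta\le\eta$. By Lemma~\ref{close}, we may also assume that $L$ is $\eta$-close in $C^{3,\alpha}$ to a linear line $L_0$, of height $\lambda'$ say.

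a) Here $\lambda'\ge3$, and after a rotation $L_0=\{\zeta=z/\sqrt{\lambda'}\}$. The function $w$ is a coordinate on $L_0\cap\{\varrho\le2\}$, with bounds independent of $\lambda'$, and $\pi^*\omega_H=d^2w/(\pi\lambda')$ there. Hence $w$ maps $L\cap\{\varrho\le1\}$ diffeomorphically onto the unit disc, and on this set
\[
\pi^*\omega_H=\Big(\frac1{\pi\lambda'}+G\Big)d^2w,\qquad\|G\|_{C^{2,\alpha}}\le C\eta.
\]
The claim follows from \eqref{disc}.

b) Here $\lambda'\le5$, so $L$ is the graph of a section $Y$ of $\mathcal O(1)$ with $\|Y\|_{C^{3,\alpha}}\le C$. We work over $\{|\zeta|\le2\}$ and over the analogous disc in the chart at infinity. As in \cite[\S\S2.A, 2.E]{Sikorav}, the graph $z=Y(\zeta)$ is $J$-holomorphic exactly when
\[
\db Y=Q(\zeta,Y,\partial Y),\qquad Q(\zeta,z,p)=\mathcal Q(J(\zeta,z),p).
\]
Here $\mathcal Q$ is a universal smooth function, defined for $J$ near $J_0$ and bounded $p$, with $\mathcal Q(J_0,\cdot)=0$. Since $H$ is a $J$-line, $Q(\zeta,0,0)=0$. Thus $v\doteq Y/\sqrt\lambda$ solves $\db v=Av+B\partial v$, where
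\[
A=\int_0^1D_zQ(\zeta,\theta Y,\partial Y)\,d\theta,\qquad
B=\int_0^1D_pQ(\zeta,0,\theta\,\partial Y)\,d\theta.
\]
These coefficients satisfy $\|A\|_{C^{1,\alpha}}+\|B\|_{C^{2,\alpha}}\le C\delta$.

Let $|v|_h$ denote the fiber norm, so that $\max|v|_h=1$. Schauder estimates on $H$ give $\|v\|_{C^{2,\alpha}}\le C$, and then $\|\db v\|_{C^{1,\alpha}}\le C\delta$. So $v$ is $C\delta$-close in $C^{2,\alpha}$ to a holomorphic section. By Proposition~\ref{lines}a), $v$ has exactly one zero. After a rotation in $U(1)\times U(2)$ we may therefore assume that $v(0)=0$ and $\|v-\zeta\|_{C^{2,\alpha}(H)}\le C\delta$.

Let $M(t)$ be the $\omega_H$-area of $\{|v|_h^2\le t\}$, so that $m_L(s)=M(s/\lambda)$. For the section $\zeta$ this area is $\min(t,1)$. Uniform closeness gives
\begin{equation}\label{Mglobal}
|M(t)-\min(t,1)|\le C\delta\qquad\text{for all }t>0.
\end{equation}
For small $t$ we use the map $P$ of Lemma~\ref{pointwise}, and we put $\hat P=P/\sqrt{1+|\zeta|^2}$. The map $\zeta/\sqrt{1+|\zeta|^2}$ pushes $\omega_H$ forward to $d^2w/\pi$. Hence, near $0$, the map $\hat P$ pushes $\omega_H$ forward to $(1/\pi+G)\,d^2w$ with $\|G\|_{C^{2,\alpha}}\le C\delta$. For $t$ below a fixed $t_0>0$, the set $\{|v|_h^2\le t\}$ lies between the two sets
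\[
\big\{|\zeta|\le\tfrac12:\ |\hat P|\le\sqrt t\pm C\delta\,t^{(3+\alpha)/2}\big\}.
\]
Applying \eqref{disc} for $t\le t_0$ and \eqref{Mglobal} for $t\ge t_0$, we find that for all $t>0$
\[
M(t)-\min(t,1)=at+bt^2+r(t),\qquad|a|+|b|\le C\delta,\qquad|r(t)|\le C\delta\min(t^{2+\alpha/2},t^2).
\]
Substituting $t=s/\lambda$ yields
\[
\|m_L-m_\lambda\|\le\frac{|a|}\lambda+\frac{|b|}{\lambda^2}+\lambda^{-2-\gamma}\int_0^\infty|r(t)|\,t^{-3-\gamma}dt\le C\delta\,\lambda^{-2-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maxprinciple}]
Suppose that a Crofton density $\mu\ge0$ vanishes at $L_*\in\LL_J$. By Lemma~\ref{close}, after a unitary transformation $L_*$ is the graph of a section $X$ of $\mathcal O(1)$, and $\|X\|_{C^{3,\alpha}}$ tends to zero with $\delta_0$. Translation by $X$ along the fibers, cut off away from $H$, is a diffeomorphism which takes $H$ to $L_*$ and is $C^{3,\alpha}$-close to the identity. We pull back $J$, $\Omega$ and $\mu\,d\sigma$ by it.

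Given $\eta>0$, for $\delta_0$ small we may thus assume that $L_*=H$, that Proposition~\ref{profiles} applies, and that $\|\Omega-\omega_0\|_{C^{2,\alpha}}\le\eta$. In particular $\int\mu\,d\sigma\le2$.

Applying \eqref{disc} to $\Omega-\omega_0$ on each fiber of $\pi$ gives $\|m_\Omega-m_{\omega_0}\|\le C\eta$. By \eqref{LambdaFS},
\begin{equation}\label{lower}
\Lambda(m_\Omega)\ge\frac1\gamma-\frac1{1+\gamma}-C\eta.
\end{equation}
On the other hand, for $\eta$ small, \eqref{Lambdaline} and Proposition~\ref{profiles} show that every $J$-line $L\ne H$ satisfies
\begin{equation}\label{upper}
\Lambda(m_L)\le C\eta,\qquad\|m_L\|\le C\big(1+\lambda(L)^{-2-\gamma}\big).
\end{equation}

Let $d(L)$ be the distance from $L$ to $H$ for some Riemannian metric on $\LL_J$. Tangent vectors to $\LL_J$ at $H$ are non-zero normal fields, so $\lambda(L)\ge c\,d(L)^2$. Since $\mu$ is smooth and $\mu(H)=0$, we also have $\mu(L)\le c^{-1}d(L)$. The constant $c>0$ may depend on $J$ and $\mu$, which is harmless. Near $H$, the function $\|m_L\|\mu(L)$ is therefore $O(d^{-3-2\gamma})$. It is integrable, because $\dim\LL_J=4$ and $2\gamma<1$.

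By Fubini's theorem we may now integrate the three terms of $m_L=a_Ls+b_Ls^2+r_L$ separately in \eqref{superpose}. Together with \eqref{upper}, this gives
\[
\Lambda(m_\Omega)=\int_{\LL_J}\Lambda(m_L)\,\mu(L)\,d\sigma(L)\le2C\eta.
\]
For $\eta$ small, depending only on $\alpha$, this contradicts \eqref{lower}.
\end{proof}

\section{The Local Isosystolic Inequality}\label{sec:iso}

With the maximum principle in hand, we join $g$ to $g_{FS}$ and follow the Crofton density along the path. Positivity will also prevent the Radon transform from acquiring a kernel on the way.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\|g-g_{FS}\|_{C^{2,\alpha}}<\delta$ and put $g_t\doteq(1-t)g_{FS}+tg$. By Lemma~\ref{hodge} there is a unique closed $g_t$-self-dual form $\omega_t$ cohomologous to $\omega_0$. It is the harmonic representative, so it is smooth in $t$. The form $\omega_t-\omega_0$ is exact with anti-self-dual part $-P^-_{g_t}\omega_0$, so $\|\omega_t-\omega_0\|_{C^{2,\alpha}}\le C\delta$.

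In particular $\omega_t$ has no zeros. Hence
\[
g_t=u_t\,\omega_t(\cdot,J_t\cdot),\qquad u_t\doteq\sqrt2/|\omega_t|_{g_t},
\]
for an almost complex structure $J_t$ with $\|J_t-J_0\|_{C^{2,\alpha}}\le C\delta$. Let
\[
\mathcal F\doteq\{F\in C^\infty(\CP^2):\|F-1\|_{C^{2,\alpha}}<\delta\}.
\]
By Lemma~\ref{hodge}, $\|\Omega_{t,F}-\omega_0\|_{C^{2,\alpha}}\le C\delta$ for $F\in\mathcal F$. We fix $\delta<1$ so small that Theorem~\ref{maxprinciple} applies to all these pairs $(J_t,\Omega_{t,F})$.

Let $I$ be the set of $t\in[0,1]$ for which $\RR_t$ is injective and $\mu_{t,1}>0$. It contains $0$, and it is open by Proposition~\ref{radon}.

We claim that $\mu_{t,F}>0$ for all $t\in I$ and $F\in\mathcal F$. Indeed, the densities associated to $1+\theta(F-1)$, for $\theta\in[0,1]$, depend affinely on $\theta$, and the first one is positive. If the last were not positive, some intermediate density would be non-negative and have a zero. This is excluded by Theorem~\ref{maxprinciple}.

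To see that $I$ is closed, let $t_i\in I$ converge to $t$, and suppose that $\RR_tf=0$. Then $\RR_{t_i}f\to0$ uniformly. For $F\in\mathcal F$, the positive measure $\mu_{t_i,F}\,d\sigma$ has mass $\int F\omega_{t_i}^2\le2$. Therefore
\[
\Big|\int_{\CP^2}fF\,\omega_{t_i}^2\Big|=\Big|\int_\LL(\RR_{t_i}f)\,\mu_{t_i,F}\,d\sigma\Big|\le2\sup|\RR_{t_i}f|\longrightarrow0.
\]
So $f$ is orthogonal to every $F\in\mathcal F$, and $f=0$. Thus $\RR_t$ is injective. By Proposition~\ref{radon}, $\mu_{t,1}=\lim\mu_{t_i,1}\ge0$, and Theorem~\ref{maxprinciple} gives $\mu_{t,1}>0$. Hence $t\in I$.

It follows that $1\in I$, so $\omega_1=\Omega_{1,1}$ has a positive Crofton density. Lemma~\ref{pu} gives $\SR(g)\le1$, with equality exactly when $u_1$ is constant. In that case $g$ is almost K\"ahler. Conversely, a symplectic form on $\CP^2$ induces the complex orientation. So the fundamental form of an almost K\"ahler structure for $g$ is closed, self-dual and of constant length. It is then a constant multiple of $\omega_1$, and $u_1$ is constant.
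\end{proof}

\section{K\"ahler Conformal Classes}\label{sec:kahler}

In this section the complex structure is $J_0$, so all lines are linear. We first express the Crofton density of a K\"ahler form through its curvature, and then construct metrics with $\SR>1$.

\subsection*{A Curvature Formula for the Density}
Let $\omega$ be a K\"ahler form on $\CP^2$ cohomologous to $\omega_0$. Its self-dual part with respect to $g_{FS}$ has the form $F\omega_0$. By Proposition~\ref{radon} at $t=0$, it has a Crofton density $\mu$. By unitary symmetry, it suffices to compute $\mu$ at $H$.

In the chart $[z:1:\zeta]$, write $\omega=dd^c\psi$ with $\psi=\log(1+|\zeta|^2+|z|^2)+\varphi$ and $\varphi\in C^\infty(\CP^2)$. We take norms $|\cdot|$, products $\langle\cdot,\cdot\rangle$, the connection $\nabla$ and the curvature $R$ from the Hermitian metric $(\psi_{j\bar k})$, which is a constant multiple of the K\"ahler metric. Thus
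\begin{equation}\label{curvature}
R_{i\bar jk\bar l}=-\psi_{i\bar jk\bar l}+\psi^{p\bar q}\psi_{ik\bar q}\psi_{p\bar j\bar l}.
\end{equation}
The rule $\mathbf R(XY,X'Y')\doteq R(X,\bar X',Y,\bar Y')$ defines a Hermitian form on $\mathrm{Sym}^2T^{1,0}\CP^2$. Put $V=\partial_z$ and $T=\partial_\zeta$.

The first step in the next proof is an instance of the locality of Radon inversion over $\mathbb C$ \cite{GGV}. The second is the Bochner identity underlying H\"ormander's $L^2$ estimate \cite{Hormander}.

\begin{prop}\label{formula}
There is a smooth section $\xi$ of $E\doteq T^{1,0}\CP^2|_H$ such that
\[
2\pi\,\mu(H)=\int_{\mathbb C}\Big(\mathbf R(V^2-T\xi,\,V^2-T\xi)+|\partial_{\bar\zeta}\xi|^2\Big)\,d^2\zeta.
\]
\end{prop}
\begin{proof}
We compute the coefficient of $s^2$ in $m_\omega(s)$ in two ways. The lines of height at most $s$ form a ball in the dual plane, of measure $s^2/(1+s)^2$. So \eqref{superpose} gives
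\[
m_\omega(s)=s\int_\LL\frac\mu\lambda\,d\sigma-\int_{\{\lambda\le s\}}\Big(\frac s\lambda-1\Big)\mu\,d\sigma
=s\int_\LL\frac\mu\lambda\,d\sigma-\mu(H)s^2+o(s^2).
\]
On a fiber of $\pi$ we have $\omega=\psi_{z\bar z}\,d^2z/\pi$. Integrating over $\{|z|^2\le s(1+|\zeta|^2)\}$ and then over $H$, we find that the coefficient of $s^2$ is $\frac1{2\pi}\int\psi_{zz\bar z\bar z}\,d^2\zeta$, evaluated at $z=0$. By \eqref{curvature},
\begin{equation}\label{inversion}
2\pi\,\mu(H)=\int\mathbf R(V^2,V^2)\,d^2\zeta-\mathcal E,\qquad \mathcal E\doteq\int|\nabla_VV|^2\,d^2\zeta.
\end{equation}

In the chart at infinity $\zeta'=1/\zeta$, $z'=z/\zeta$, we have $\partial_{z'}=\zeta V$ and $d\zeta'=-d\zeta/\zeta^2$. Hence $V^2d\zeta$, $\ \psi_{zz}\,d\zeta$ and $\beta\doteq(\nabla_VV)\,d\zeta$ extend smoothly to all of $H$. Since $E\cong\mathcal O(2)\oplus\mathcal O(1)$, the holomorphic $E$-valued $1$-forms on $H$ are the multiples of $T\,d\zeta$. The form $\beta$ is orthogonal to them, because by Stokes' theorem
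\[
\int\langle\nabla_VV,T\rangle\,d^2\zeta=\int\psi_{zz\bar\zeta}\,d^2\zeta=0.
\]
By Hodge theory, there is a smooth section $\xi$ of $E$ with $\nabla_T\xi=\nabla_VV$ along $H$.

Formula \eqref{curvature} gives $\langle\partial_{\bar\zeta}\nabla_VV,\xi\rangle=-\mathbf R(V^2,T\xi)$. Integrating by parts,
\[
\mathcal E=\int\langle\nabla_VV,\nabla_T\xi\rangle\,d^2\zeta=\int\mathbf R(V^2,T\xi)\,d^2\zeta.
\]
The Bochner identity on $H$ gives a second expression,
\[
\mathcal E=\int|\nabla_T\xi|^2\,d^2\zeta=\int\big(|\partial_{\bar\zeta}\xi|^2+\mathbf R(T\xi,T\xi)\big)\,d^2\zeta.
\]
Expanding the square, the integral in the statement equals $\int\mathbf R(V^2,V^2)\,d^2\zeta-2\mathcal E+\mathcal E$. This is the right side of \eqref{inversion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
After scaling, the K\"ahler form $\omega$ of $\hat g$ is cohomologous to $\omega_0$. Every complex binary quadratic form factors, so every element of $\mathrm{Sym}^2\mathbb C^2$ is a product $XY$. Now $\mathbf R(XY,XY)=R(X,\bar X,Y,\bar Y)\ge0$ by hypothesis. Hence $\mathbf R$ is positive semi-definite, and Proposition~\ref{formula} gives $\mu\ge0$. The theorem follows from Lemma~\ref{pu}.
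\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
Let $g=u\hat g$, with $\hat g$ K\"ahler and $u=1$ at some point. The fundamental form of $g$ satisfies $d\omega_g=d\log u\wedge\omega_g$, and wedging with $\omega_g$ is injective on $1$-forms. If $g$ is $C^2$-close to $g_{FS}$, then $d\log u$ is $C^1$-small. So $\hat g$ is also $C^2$-close to $g_{FS}$ and has positive bisectional curvature. Now apply Theorem~\ref{thmC}.
\end{proof}

\subsection*{Counterexamples}
We return to arbitrary $n\ge2$. The following first-variation lemma lets us test a conformal deformation on lines alone.

\begin{lema}\label{firstvar}
Let $\hat g$ be a K\"ahler metric on $\CP^n$ whose K\"ahler form $\omega$ is cohomologous to $\omega_0$. Suppose that $f\in C^\infty(\CP^n)$ and $c>0$ satisfy
\[
\int_{\CP^n}f\omega^n=0,\qquad\int_Lf\omega\ge c\quad\text{for every line }L.
\]
Then $\SR((1+\tau f)\hat g)>1$ for all sufficiently small $\tau>0$.
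\end{lema}
\begin{proof}
We have $n!\,\Vol((1+\tau f)\hat g)=1+O(\tau^2)$. It therefore suffices to show that the systole is at least $1+c\tau/2$ for small $\tau$. If not, there are $\tau_i\downarrow0$ and homologically non-trivial integral cycles $\Gamma_i$ with
\[
\mathbf M(\Gamma_i)+\tau_i\int f\,d\|\Gamma_i\|<1+\frac{c\tau_i}2,
\]
where masses refer to $\hat g$. Wirtinger's inequality gives $\mathbf M(\Gamma_i)\ge|\deg\Gamma_i|\ge1$. Hence $\int f\,d\|\Gamma_i\|<c/2$ and $\mathbf M(\Gamma_i)\to1$, and we may assume that $\deg\Gamma_i=1$.

By the Federer--Fleming compactness theorem \cite{Federer}, a subsequence converges to an integral cycle $\Gamma$ of degree $1$ and mass $1$. Since the masses converge, $\|\Gamma_i\|\to\|\Gamma\|$ weakly. The cycle $\Gamma$ is calibrated by $\omega$, so it is a positive holomorphic chain by King's theorem \cite{King}. Having degree $1$, it is a line $L$. But then $\int_Lf\omega\le c/2$, a contradiction.
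\end{proof}

Consider now a $U(n)$-invariant K\"ahler form
\[
\omega=\omega_0+dd^c\big(\phi(\varrho)\big),\quad\phi\in C_c^\infty([0,\infty)),
\qquad\text{and put}\qquad y(s)\doteq\frac1{1+s}-s\phi'(s).
\]

\begin{prop}\label{convexity}
If $y^{n-1}$ is not convex on $(0,\infty)$, then $\omega$ admits a $U(n)$-invariant function $f$ as in Lemma~\ref{firstvar}.
\end{prop}
\begin{proof}
For a smooth radial potential $\Psi(|x|^2)$ on $\mathbb C^k$, the ball $\{|x|^2<t\}$ has Monge--Amp\`ere mass $(t\Psi'(t))^k$. In the chart $z_0=1$, the form $\omega$ has potential $\log(1+|Z'|^2)+\phi(1/|Z'|^2)$. A line of height $\lambda\in(0,\infty)$ is congruent under $U(1)\times U(n)$ to $\{[\sqrt\lambda:1:x:0:\dots:0]\}$. On it $\varrho=\lambda/(1+|x|^2)$, and a potential is $\log(1+|x|^2)+\log(1+\varrho)+\phi(\varrho)$. We obtain
\[
\int_{\{\varrho>s\}}\omega^n=y(s)^n,\qquad\int_{L\cap\{\varrho>s\}}\omega=y(s)\Big(1-\frac s{\lambda(L)}\Big)_+.
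\]
The second formula also holds for lines through $o$, which shows that $y>0$.

Choose a non-zero function $k\ge0$ in $C_c^\infty((0,\infty))$, supported where $(y^{n-1})''<0$. Define $f=f(\varrho)$ by
\[
f'=\frac{k''}y,\qquad f(0)=c\doteq-\int_0^\infty k\,(y^{n-1})''\,ds>0.
\]
This function is constant near $H$ and near $o$, so it is smooth. Integration by parts gives
\[
\int_{\CP^n}f\omega^n=c+\int_0^\infty k''\,y^{n-1}ds=0.
\]
For a line of height $\lambda\in(0,\infty)$,
\[
\int_Lf\omega=c+\int_0^\lambda k''(s)\Big(1-\frac s\lambda\Big)ds=c+\frac{k(\lambda)}\lambda\ge c.
\]
For $\lambda=0$ and $\lambda=\infty$, the integral equals $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Fix $K>n/4$ and $\ell>1$. Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $r>0$, set
\[
\chi(t)\doteq Kt^2\,\vartheta\Big(\frac{\log t}\ell\Big),\qquad
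\phi_r(s)\doteq r^2\chi(s/r),\qquad
\omega^{(r)}\doteq\omega_0+dd^c\big(\phi_r(\varrho)\big).
\]
In a chart $[z:1:\zeta]$ with $\zeta\in\mathbb C^{n-1}$ bounded, $\phi_r(\varrho)$ is $r^2$ times a fixed smooth function of $(z/\sqrt r,\zeta)$, compactly supported in the first variable. A derivative of it containing $j$ differentiations in $z,\bar z$ is therefore $O(r^{2-j/2})$, with constants depending on $\chi$. Thus $\omega^{(r)}-\omega_0$ is $O(r^{1/2})$ in $C^1$ and bounded in $C^2$. So $\omega^{(r)}$ is K\"ahler for small $r$, and by interpolation it converges to $\omega_0$ in every $C^{1,\alpha}$ as $r\to0$.

Near $s=0$ we have $y=1/(1+s)-2Ks^2$. Hence
\[
(y^{n-1})''(0)=(n-1)(n-4K)<0.
\]
Let $r_j\to0$, and let $\hat g_j$ be the metric of $\omega^{(r_j)}$. Proposition~\ref{convexity} provides functions $f_j$. By Lemma~\ref{firstvar}, we can choose $\tau_j>0$ with $\tau_j\|f_j\|_{C^2}\to0$ such that $g_j\doteq(1+\tau_jf_j)\hat g_j$ satisfies $\SR(g_j)>1$. This proves the first assertion.

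It remains to control the curvature when $n=2$. Given $\varepsilon>0$, take $4K=2+\varepsilon/4$. By symmetry we may compute at a point with $\zeta=0$ and $|z|^2=rt$, where $t\le e^\ell$. The only fourth derivative of $\phi_r(\varrho)$ in \eqref{curvature} that is not $O(r^{1/2})$ is
\[
\partial_z^2\partial_{\bar z}^2\,\phi_r(\varrho)=\big(t(t\chi')''\big)'=4K\,\vartheta\Big(\frac{\log t}\ell\Big)+O(K/\ell).
\]
For $\ell$ large, this is at most $2+\varepsilon/2$. Hence, for unit vectors $X,Y$ with $z$-components $X_z,Y_z$,
\[
R(X,\bar X,Y,\bar Y)\ge1+|\langle X,Y\rangle|^2-\Big(2+\frac\varepsilon2\Big)|X_zY_z|^2-O(r^{1/2}).
\]
The symmetrization of $X\otimes Y$ has squared norm $\frac12(1+|\langle X,Y\rangle|^2)$, and $X_zY_z$ is one of its components in a frame that is unitary up to $O(r)$. The right side is therefore at least $-\varepsilon$ for small $r$. Since $\varepsilon$ is arbitrary, the fixed factor between $(\psi_{j\bar k})$ and the Riemannian metric is irrelevant.
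\end{proof}

\end{document}
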